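\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\vw}{\mathbf w}
\newcommand{\se}{\mathrm{subexp}(K)}
\newcommand{\Pev}{P_{\mathrm{ev}}}
\DeclareMathOperator{\KL}{KL}

\title{Time-Invariant Convolutional Codes Attain the Yudkin--Viterbi Error Exponent Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal error exponent of trellis codes at high rates has been known since 1967. Its achievability proof uses codes that change with time, and so presupposes a common clock. Whether time-invariant convolutional codes of a fixed rate $b/c$ achieve this exponent has remained open. It is shown that they do near capacity, for every $b$ and $c$, on all binary-input symmetric channels. One sequence of codes is optimal for all these channels simultaneously.
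\end{abstract}

\section{Introduction}

Farkas and K\'oi \cite{FK} extended Csisz\'ar's theorem on codebook libraries \cite{Csiszar} to codebooks of unequal word-lengths. Their receiver is not told where the codewords begin, yet every codebook keeps its random coding exponent. For block codes, then, this exponent does not depend on frame synchronization. The main obstacle in \cite{FK} is that one codebook serves at all positions, so a codeword must be compared with shifted copies of itself.

Larger exponents become possible when codewords overlap. Yudkin \cite{Yudkin} and Viterbi \cite{Viterbi} showed that convolutional codes of rate $R$ with $2^\nu$ states achieve error probability $2^{-\rho\nu+o(\nu)}$, where $\rho$ solves $E_0(\rho)=\rho R$. This holds between the cutoff rate and the capacity $C$, and it cannot be improved there; see also \cite{Forney}. The exponent $\rho$ vanishes linearly in $C-R$, whereas the block coding exponent vanishes quadratically. Csisz\'ar, Farkas and K\'oi \cite{CFK} use a related effect to show that asynchronism can improve the reliability of multiple access.

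The proof of the Yudkin--Viterbi bound draws a new generator at every time instant. Sender and receiver must therefore agree on the time. This paper asks the question of \cite{FK} for the larger exponent: can it be achieved with no such agreement? The codes to be considered are the time-invariant convolutional codes, which are also the ones used in practice. In such a code the same generator words are used at all shifts.

The closest earlier work known to us is by Shulman and Feder \cite{SF}, who state the exponent of time-invariant codes as an open problem. The bounds before theirs gave only the block coding exponent. For codes with $b$ input bits and $c$ output bits per step, they improve on it when $b>1$, and their exponent tends to the Yudkin--Viterbi exponent as $b\to\infty$. This leaves the problem open at a fixed $b$, in particular for rate $1/2$ codes with $b=1$. The analogous question for free distance is treated in \cite{Costello} and \cite{CSZ}.

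Our main result determines the exponent near capacity for every fixed $b<c$. There are a number $\rho_0>0$ and a sequence of time-invariant codes of rate $b/c$ whose error probability is $2^{-\rho\nu+o(\nu)}$ on every binary-input symmetric channel with $0<\rho\le\rho_0$. The codes do not depend on the channel. The range $\rho_0<\rho\le1$ is not settled.

The difficulty is a shortage of randomness. A time-invariant code is described by $O(\nu)$ bits, while the dominant error events have length of order $\nu/\rho$. Averaging over the code controls only the first $O(\nu)$ steps of such an event. We use those steps to show that the beginnings of error events generate an expanding Cayley graph on the state space. The rest of the event, however it depends on the code, then enters only through the sizes of two sets of states.

Several tools are borrowed. Multiplying a positive definite function by a low-degree polynomial is in the spirit of the improvements of the Elias bound by Sidelnikov \cite{Sidelnikov} and McEliece et al.\ \cite{MRRW}. The Fourier estimate of edge counts is the expander mixing lemma \cite{AC}. Averaging over coordinate permutations is taken from \cite{SF99}. The submultiplicativity in Lemma \ref{moment} is familiar from $L^q$ dimensions of self-similar measures \cite{Shmerkin}.

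\section{Notation}\label{notation}

Logarithms are to base $2$, $h$ is the binary entropy function, and $\KL$ is divergence in nats. Integers $0<b<c$ are fixed, with $r=c-b$ and $R=b/c$. The symbol $\se$ denotes a quantity of size at most $2^{o(K)}$, uniformly in the words, profiles and cuts under consideration.

A \emph{word} $d=(d_\tau)$ has one symbol $d_\tau\in\F_2^c$ per time step. Its weight $|d|$ is the number of its nonzero bits. For $M:\F_2^N\to\mathbb R$ put $\hat M(\xi)=\sum_dM(d)(-1)^{\xi\cdot d}$. For a subspace $\cU$, Poisson summation gives
\begin{align}
\sum_{d\in d'+\cU}M(d)&=\frac1{|\cU^\perp|}\sum_{\xi\in\cU^\perp}\hat M(\xi)(-1)^{\xi\cdot d'},\label{poisson}\\
\sum_{\xi\in\xi'+\cU^\perp}\hat M(\xi)&\le|\cU^\perp|\sum_{d\in\cU}M(d)\qquad\text{if }M\ge0.\label{coset}
\end{align}

Given a large integer $K$, time is divided into \emph{blocks} of $m=\lfloor\sqrt K\rfloor$ steps, that is, of $n=cm$ bits. The \emph{profile} of a word on whole blocks is the list $\vw=(w_1,w_2,\dots)$ of its block weights. There are $N(\vw)=\prod_i\binom n{w_i}$ words of profile $\vw$. Words of $O(K)$ steps have $\se$ possible profiles.

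Let $p\in(0,1/2)$ solve $h(p)=r/c$, and put
\[
\mu_-=2p(1-p),\qquad \mu_+=\frac{c+r}{4c}.
\]
Since $h(x)\ge4x(1-x)$, we have $\mu_-\le r/(2c)<\mu_+<1/2$. Let $k$ be the least integer with $\binom nk\ge2^{rm}$, so that $k/n\to p$. Let $\Psi$ be the distribution of the sum of two independent uniform words of weight $k$ in $\F_2^n$. Then
\begin{equation}\label{psi}
\hat\Psi\ge0,\qquad 2^{-n}\le\Psi(0)\le2^{-rm}.
\end{equation}
The product of copies of $\Psi$ over several blocks is denoted by $\Psi^\otimes$.

\section{Majorants of Hamming spheres}

The distribution $\Psi$ is concentrated near weight $\mu_-n$, and $\sum_\xi\hat\Psi(\xi)=2^n\Psi(0)$ is about $2^{bm}$. We need a function that covers the same weights with an exponentially smaller Fourier transform.

\begin{Def}
Given $\theta>0$, a block weight $w$ is \emph{good} if $\mu_--\theta\le w/n\le\mu_+$, and \emph{bad} otherwise.
\end{Def}

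\begin{Lem}\label{majorant}
There are $\kappa,C_1>0$, depending only on $b,c$, with the following property. For all small $\theta>0$, all large $n$ and every good $w$, there are a function $M\ge0$ on $\F_2^n$, depending only on the weight, and a distribution $\Pi$ on $\F_2^n$ such that
\begin{enumerate}[(a)]
\item $M(d)\ge1/\binom nw$ when $|d|=w$, and $\hat M(0)\le n^{O(1)}$;
\item $|\hat M(\xi)|\le2^{C_1\theta^2\log(1/\theta)n}\,2^{-\theta|\xi|}\sum_e\Pi(e)\hat\Psi(\xi+e)$ for all $\xi$;
\item $\sum_\xi|\hat M(\xi)|\le2^{bm-\kappa\theta n}$.
\end{enumerate}
\end{Lem}

\begin{IEEEproof}
We add a little noise to $\Psi$, which gains a term of order $\theta$ in the exponent of the Fourier transform. A polynomial factor then moves the peak back to $w$, at a cost of order $\theta^2\log(1/\theta)$. Factors $n^{O(1)}$ may depend on $\theta$; the other implied constants depend only on $b,c$.

Let $Q_0$ be the law of independent bits $x,x',x''$ with means $k/n,k/n,\vartheta$. Let $\mu$ be the mean of $x\oplus x'\oplus x''$. Take $\vartheta=\theta$ if this gives $\mu\ge w/n$, and otherwise increase $\vartheta$ until $\mu=w/n$. In both cases $\theta\le\vartheta<1/2$ and $0\le\mu-w/n\le3\theta$.

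Let $(X,X',X'')$ have law $Q_0^n$ conditioned on $|X|=|X'|=k$. This event has probability at least $(n+1)^{-2}$. Let $\Phi$ be the law of $X+X'+X''$ and $\pi_v$ the probability that this sum has weight $v$. Then $\hat\Phi(\xi)=\hat\Psi(\xi)(1-2\vartheta)^{|\xi|}$.

Consider
\[
Q\propto Q_0\exp\{y(x+x')-\eta(x\oplus x'\oplus x'')\},
\]
with $y,\eta$ chosen so that the two statistics have means $2k/n$ and $w/n$. If $\mu=w/n$, take $y=\eta=0$. Otherwise $\vartheta=\theta$ is small. The covariance matrix of the two statistics is nonsingular at $\vartheta=0$, so the inverse function theorem gives such $y,\eta=O(\theta)$. As
\[
\KL(Q\|Q_0)+\KL(Q_0\|Q)=\eta(\mu-w/n),
\]
we have $\eta\ge0$ and $I:=\KL(Q\|Q_0)=O(\theta^2)$. Moreover,
\begin{equation}\label{three}
\pi_w\ge n^{-O(1)}e^{-nI},\qquad
\sum_v\pi_ve^{-\eta(v-w)}\le(n+1)^2e^{-nI},\qquad
\pi_v\le(n+1)^2e^{-2(v-\mu n)^2/n}.
\end{equation}
The first bound is the probability of a joint type within $O(1/n)$ of $Q$ for which $X$, $X'$ and $X+X'+X''$ have weights $k,k,w$. For the second, insert the factor $e^{y(|X|+|X'|-2k)}=1$ and remove the conditioning. The third is Hoeffding's inequality.

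If $\eta=0$, put $f=1$ and $J=0$. Otherwise, for a constant $A$ to be chosen, put
\[
J=2\lceil\eta A\theta n/2\rceil,\qquad \Lambda=J/\eta\ge A\theta n,\qquad f(v)=\Big(1-\frac{v-w}\Lambda\Big)^J\ge0.
\]
Then $f(v)\le e^{-\eta(v-w)}$ for $v-w\le\Lambda$, and $f(v)\le e^{\eta(v-w)}$ for $v-w>\Lambda$. In the second range, the last bound in (\ref{three}) gives $\pi_vf(v)\le(n+1)^2e^{-A^2\theta^2n/4}$ if $A$ is large. We fix $A$ so that also $A^2\theta^2/4\ge I$. Then (\ref{three}) gives $\sum_v\pi_vf(v)\le n^{O(1)}\pi_w$. Hence
\[
M(d)=\Phi(d)f(|d|)/\pi_w
\]
satisfies (a).

Since $|d|=\frac n2-\frac12\sum_i(-1)^{d_i}$, we can write $f(|d|)=\sum_{|e|\le J}f_e(-1)^{e\cdot d}$ with $\sum_e|f_e|\le(1+1/(A\theta))^J$. Here $J=O(\theta^2n)$. Now $\hat M(\xi)=\pi_w^{-1}\sum_ef_e\hat\Phi(\xi+e)$, and $\hat\Phi(\xi+e)\le2^{-\theta(|\xi|-J)}\hat\Psi(\xi+e)$. This proves (b), with $\Pi(e)$ proportional to $|f_e|$. It also gives
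\[
\sum_\xi|\hat M(\xi)|\le2^{C_1\theta^2\log(1/\theta)n}\,2^n\Phi(0).
\]
Finally, with $t=\sqrt{k/(n-k)}$,
\[
\Phi(0)=\frac{\Pr(|X+X''|=k)}{\binom nk}\le2^{-rm}\,\E\,t^{|X+X''|-k}\le2^{-rm}e^{-\vartheta(n-2\sqrt{k(n-k)})}.
\]
As $n-rm=bm$, (c) follows with $\kappa=\frac12-\sqrt{p(1-p)}$.
\end{IEEEproof}

\section{The model}

A \emph{symmetric channel} maps an input bit $X$ to $(\Omega,X\oplus Z)$. The pairs $(\Omega,Z)$ are i.i.d.\ and independent of the input, and $\Omega$ takes finitely many values. Every binary-input output-symmetric channel with finite output is equivalent to one of this form. We write $P(z|\omega)$ for the conditional law of the noise, also for sequences. The capacity is $C=1-H$, where $H=H(Z|\Omega)$. With $a=1/(1+\rho)$, Gallager's function is
\[
E_0(\rho)=\rho-\log\E\Big(\sum_zP(z|\Omega)^a\Big)^{1+\rho}.
\]
It is concave, with $E_0(0)=0$ and $E_0'(0)=C$ \cite{Gallager}. Taylor's formula and the boundedness of $\sqrt x\ln^2x$ on $(0,1]$ give an absolute constant $C_0\ge1$ such that
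\begin{equation}\label{mgf}
uH\le u-E_0(u)\le\log\E P(Z|\Omega)^{-u}\le uH+C_0u^2\qquad(0<u\le1/2).
\end{equation}
The middle inequality is Jensen's.

By linearity and symmetry we may assume that the zero word is sent. A word $d$ then has likelihood ratio
\[
\lambda(d)=P(Z+d|\Omega)/P(Z|\Omega).
\]
Summing over all words of $j$ steps,
\begin{equation}\label{gallager}
\E\Big(\sum_d\lambda(d)^a\Big)^\rho=2^{cj(\rho-E_0(\rho))},
\end{equation}
which is at most $2^{\rho rj}$ when $E_0(\rho)\ge\rho R$.

\begin{Def}
A \emph{time-invariant convolutional code} $\cC$ of rate $b/c$ is the set of finitely supported words in a $b$-dimensional subspace of $\F_2(D)^c$, where $D$ is the delay. The codewords supported in an interval $I$ form $\cC_I$. The \emph{state space} at time $t$ is
\[
\cS=\cC/(\cC_{(-\infty,t)}+\cC_{[t,\infty)}).
\]
Its dimension $\nu$ does not depend on $t$.
\end{Def}

Thus $2^\nu$ is the number of states in the minimal trellis \cite{FT}. The state $s(d)$ of a codeword is a linear function of its past, and also of its future. A past and a future fit together into a codeword exactly when their states agree.

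Let $\cV_t$ be the set of restrictions to $[0,t)$ of the words of $\cC_{[0,\infty)}$. It has dimension $bt$, and the kernel of $s:\cV_t\to\cS$ is $\cC_{[0,t)}$. Hence
\begin{equation}\label{dim}
\dim\cC_{[0,t)}\ge bt-\nu .
\end{equation}

An \emph{error event} is a nonzero codeword whose trellis path leaves the zero state once and returns once. Its \emph{length} is the number of steps from its first nonzero symbol to its last. Every codeword is a sum of error events with disjoint spans. The first-event error probability of maximum likelihood decoding, with ties counted as errors, is
\[
\Pev=\Pr\big(\lambda(d)\ge1\text{ for some error event $d$ that starts at time }0\big).
\]

Our codes are systematic and recursive. Let $g(D)$ have degree $K$ and $g_0=g_K=1$. Let $G(D)$ be a $b\times r$ matrix of polynomials of degree at most $K$. Splitting each symbol into $b$ and $r$ bits, put
\begin{equation}\label{code}
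\cC=\{(u,v):gv=uG\}.
\end{equation}
Then $\cV_t=\{(u,u\alpha)\bmod D^t\}$, where $\alpha=G/g$ as a power series. The time-reversed code has the same form. Its data are denoted by $g^*,G^*,\alpha^*,\cV_t^*$.

Every codeword is $(xg,xG)$ with $x=u/g$. Discarding the terms of $x$ from time $\tau$ on gives a codeword that agrees with the original one before $\tau$ and vanishes from $\tau+K$ on. We call this \emph{termination in $K$ steps}. It shows that $s:\cV_t\to\cS$ is onto for $t\ge K$, so that (\ref{dim}) is then an equality. The state at time $t$ depends only on $x_{t-K},\dots,x_{t-1}$, so $\nu\le bK$.

\section{Main theorem}

\begin{Thm}\label{main}
For all integers $0<b<c$ there are $\rho_0>0$ and a sequence of time-invariant convolutional codes of rate $R=b/c$, with $\nu\to\infty$, that has the following property. For every $\rho\in(0,\rho_0]$ and every symmetric channel with $C>R$ and $E_0(\rho)\ge\rho R$,
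\[
\Pev\le2^{-\rho\nu+o(\nu)}.
\]
\end{Thm}

\begin{Rem}
Every channel with $C>R$ satisfies the hypothesis for some $\rho>0$. Section \ref{converse} shows that the exponent is exact when $E_0(\rho)=\rho R$. The term $o(\nu)$ may depend on the channel, but $\rho_0$ and the codes do not.
\end{Rem}

\begin{Rem}
The proof allows the events of length $\ell$ to be counted $\ell$ times. So the same bound holds for the probability that a given time lies inside an error event with $\lambda\ge1$. This probability bounds the bit error rate.
\end{Rem}

The codes come from a packing lemma. Put $\gamma=1/(4br)$. Let $L$ and $q$ be the largest multiples of $m$ not exceeding $(1+\gamma)K$ and $\gamma K/8$, respectively. A \emph{cut} is a multiple $t$ of $m$ with $L-\gamma K/2\le t\le L$. For large $K$, every cut satisfies
\begin{equation}\label{cut}
K+3q<t\le2K-2q.
\end{equation}
The complement $\cC_{[0,t)}^\perp$ is taken among the words on $[0,t)$.

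\begin{Lem}\label{packing}
There is $\beta>0$ such that, for all large $K$, some code (\ref{code}) has the following properties.
\begin{enumerate}[(i)]
\item Let $t\le L$ be a multiple of $m$. At most $\se2^{-rt}N(\vw)$ words $d\in\cV_t$ have $d_0\ne0$ and a given profile $\vw$. Also $\sum_{d\in\cV_t}\Psi^\otimes(d)\le\se2^{-rt}$.
\item For $j\le K$, at most $K^42^{-rj}\binom{cj}w$ words $d\in\cV_j^*$ have $d_0\ne0$ and a given weight $w$.
\item Let $t$ be a cut and $j\le q/m$. Consider the words of $\cC_{[0,t)}^\perp$ whose first nonzero block is the $j$'th from the end. At most $\se2^{-bjm}N(\vw)$ of them have a given profile $\vw$ on the last $j$ blocks.
\item Let $t$ be a cut. Suppose a word on $[0,t)$ is the restriction of a codeword or belongs to $\cC_{[0,t)}^\perp$. If its weight is at most $\beta K$, then it vanishes on $[q,t-q)$.
\end{enumerate}
\end{Lem}

\begin{IEEEproof}
Choose $g_1,\dots,g_{K-1}$ and the coefficients of $G$ independently and uniformly. Then $\alpha^*\bmod D^K$ is uniform. We first show that $\alpha$ is essentially uniform modulo the higher power $D^L$.

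Fix a matrix $A(D)$ modulo $D^L$. The event $\alpha\equiv A$ determines $G$ from $g$. It also requires
\[
\sum_{i=0}^Kg_iA_{\tau-i}=0\qquad(K<\tau<L).
\]
These are $e=br(L-K-1)\le K/4$ affine equations in $g_1,\dots,g_{K-1}$. Call $A$ singular if their coefficient matrix has rank less than $e$. A nonsingular $A$ has probability $2^{-brL}$, and a singular one has probability at most $2^{e-brL}$.

For uniform $A$, each nontrivial combination of the rows of the coefficient matrix is uniform on $\F_2^{K-1}$. Indeed, each successive coordinate involves a new coefficient of $A$. So the fraction of singular $A$ is at most $2^{e-K+1}$, and $\alpha$ is singular with probability at most $2^{1-K/2}$. Off this event, expectations of nonnegative functions of $\alpha\bmod D^L$ are at most their values for uniform $\alpha$.

For uniform $\alpha$, a word whose first nonzero symbol is at time $\tau$ lies in $\cV_t$ with probability at most $2^{-r(t-\tau)}$. This bounds the expectation of the count in (i) by $2^{-rt}N(\vw)$. The same argument applies to (ii). By (\ref{psi}), the words vanishing before $\tau$ have $\Psi^\otimes$-measure at most $2^{rm-r\tau}$. So the sum in (i) has expectation at most $(t+1)2^{rm-rt}$.

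A word $\xi=(\xi^u,\xi^v)$ as in (iii) vanishes before time $K$. It is orthogonal to all shifts of the rows of $(gI_b,G)$ that fit in $[0,t)$. This means that $\xi^u\equiv\xi^v(\alpha^*)^{\mathsf T}\bmod D^t$. For a fixed $\xi$ this has probability at most $2^{-b(j-1)m}$.

There are $\se$ inequalities in (i) and (iii), and $O(K^2)$ in (ii). By Markov's inequality they all hold with probability $1-o(1)$. The Appendix shows that (iv) holds with probability at least $1/2$ if $\beta$ is small.
\end{IEEEproof}

From now on $\cC$ is such a code. By (iv) and time invariance, every nonzero codeword has weight above $\beta K$. Together with (\ref{dim}) this gives $\nu\ge b(\beta K/c-1)$. Hence $\nu\to\infty$ and $\se=2^{o(\nu)}$.

Fix $\theta\in(0,1)$ so small that Lemma \ref{majorant} applies and $2cC_1\theta\log(1/\theta)\le\beta/4$. Put
\[
\varepsilon=\min\Big\{\frac{\kappa\theta}2,\frac{\theta\beta}{16c},\frac12\Big\},\qquad\delta=\frac{\theta\beta}3.
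\]
A profile is \emph{regular} if, for every $j$, at most $\varepsilon j$ of its last $j$ entries are bad. The next lemma is the expansion property described in the Introduction.

\begin{Lem}\label{expansion}
Let $t$ be a cut and $\vw$ a regular profile on $[0,t)$. Let $\cD$ be the set of $d\in\cV_t$ with $d_0\ne0$ and profile $\vw$. For large $K$ and all $T,T'\subseteq\cS$,
\[
\#\{(d,s)\in\cD\times T:s+s(d)\in T'\}\le2^{-rt}N(\vw)\Big(\se\frac{|T||T'|}{2^\nu}+2^{-\delta K}\sqrt{|T||T'|}\Big).
\]
\end{Lem}

\begin{IEEEproof}
Define $M=\bigotimes_iM_i$ blockwise. Let $M_1$ be $1/\binom n{w_1}$ on the words with weight $w_1$ and $d_0\ne0$, and zero elsewhere. For $i>1$, let $M_i$ be the function of Lemma \ref{majorant} if $w_i$ is good, and the uniform distribution on weight $w_i$ if it is bad. Then $M\ge1/N(\vw)$ on $\cD$, and $\prod_i\hat M_i(0)\le\se$.

For the first block and the bad blocks, $|\hat M_i|\le1$. By (\ref{psi}), these blocks satisfy Lemma \ref{majorant}(b) with $\Pi$ uniform and first factor $2^{2n}$. They also satisfy $\sum_\xi|\hat M_i(\xi)|\le2^n$.

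Let $B(s)$ be the sum of $M(d)$ over the words $d\in\cV_t$ with state $s$. The count to be bounded is at most
\[
N(\vw)\sum_{s\in T,\,s'\in T'}B(s+s').
\]
Each $\xi\in\cC_{[0,t)}^\perp$ defines a character $\chi_\xi$ of $\cS=\cV_t/\cC_{[0,t)}$. Two such words define the same character exactly when they differ by a word of $\cV_t^\perp$. By (\ref{poisson}),
\begin{equation}\label{B}
B(s)=2^{-rt-\nu}\sum_{\xi\in\cC_{[0,t)}^\perp}\hat M(\xi)\chi_\xi(s).
\end{equation}
Let $\cY$ consist of those $\xi$ in this sum that vanish on $[q,t-q)$. Write $B=B_1+B_2$, where $B_1$ collects the terms from $\cY$.

\emph{The terms from $\cY$.}
Write $\xi\in\cY$ as $\xi_{\rm l}+\xi_{\rm r}$, with the parts supported in $[0,q)$ and $[t-q,t)$. Every word of $\cV_q$ can be terminated before time $q+K\le t-q$, so $\xi_{\rm l}\in\cV_q^\perp$. Conversely, every word of $\cV_q^\perp$, padded with zeros, lies in $\cY$ and gives the trivial character. Thus $\cY=\cV_q^\perp\oplus\cY_{\rm r}$, where $\cY_{\rm r}$ consists of the words of $\cC_{[0,t)}^\perp$ supported in $[t-q,t)$.

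The sum for $B_1$ therefore has three factors. Let $M_{\rm l}$ and $M_{\rm r}$ be the products of the $M_i$ over $[0,q)$ and $[t-q,t)$. By (\ref{poisson}) and Lemma \ref{packing}(i), the left factor is
\[
\sum_{\xi\in\cV_q^\perp}\hat M_{\rm l}(\xi)=2^{rq}\sum_{d\in\cV_q}M_{\rm l}(d)\le\se.
\]
Here we used that $M_{\rm l}$ is supported on $d_0\ne0$ and there depends only on the profile. The middle factor is a product of values $\hat M_i(0)$, so it is at most $\se$.

For the right factor, group the nonzero words by their first nonzero block. Lemma \ref{packing}(iii) gives
\[
\sum_{\xi\in\cY_{\rm r}}|\hat M_{\rm r}(\xi)|\le\se\Big(1+\sum_{j\le q/m}\ \prod_{i\text{ among the last }j}2^{-bm}\sum_\xi|\hat M_i(\xi)|\Big).
\]
By Lemma \ref{majorant}(c) and regularity, each product is at most $2^{jn(\varepsilon-\kappa\theta(1-\varepsilon))}\le1$. We conclude that
\begin{equation}\label{B1}
|B_1(s)|\le\se2^{-rt-\nu}\quad\text{for all }s.
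\end{equation}

\emph{The other terms.}
By Lemma \ref{packing}(iv), these have $|\xi|>\beta K$. Multiply the bounds (b) over all blocks. As $t\le2K$, the good blocks contribute a factor at most $2^{\theta\beta K/4}$. The bad blocks contribute at most $2^{2\varepsilon ct}\le2^{\theta\beta K/4}$. So, for a distribution $\Pi$ not depending on $\xi$,
\[
|\hat M(\xi)|\le2^{2n-\theta\beta K/2}\sum_e\Pi(e)\widehat{\Psi^\otimes}(\xi+e).
\]
By (\ref{coset}) and Lemma \ref{packing}(i), the nonnegative function $\widehat{\Psi^\otimes}$ has sum at most $\se$ on every coset of $\cV_t^\perp$. Hence $B_2=2^{-\nu}\sum_\chi b_\chi\chi$, summed over the characters of $\cS$, with $|b_\chi|\le2^{-rt-\delta K}$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_{s\in T,\,s'\in T'}B_2(s+s')\le2^{-rt-\delta K}\sqrt{|T||T'|}.
\]
Together with (\ref{B1}), this proves the lemma.
\end{IEEEproof}

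The next lemma controls the part of an error event that averaging over the code cannot reach.

\begin{Lem}\label{moment}
Let $0<\rho\le1$, $a=1/(1+\rho)$ and $E_0(\rho)\ge\rho R$. Let $J$ be an interval of $N$ steps, and let $\cU$ be the set of restrictions to $J$ of the codewords that vanish after $J$. With $\sigma$ running over the cosets of $\cU$,
\[
\E\sum_\sigma\Big(\sum_{z\in\sigma}P(z|\Omega)^a\Big)^{1+\rho}=\E\Big(\sum_{d\in\cU}\lambda(d)^a\Big)^\rho\le K^{6\lceil N/K\rceil}.
\]
\end{Lem}

\begin{IEEEproof}
The equality follows from $a+a\rho=1$. Reverse time, so that $\cU=\cV_N^*$.

First let $N\le K$. A nonzero word of $\cU$ is a shift of a word of $\cV_j^*$ with $d_0\ne0$, for some $j\le N$. For each $j$, condition on the joint type of $(\Omega,Z)$ on those $j$ steps. The $cj$ coordinates remain exchangeable. By Lemma \ref{packing}(ii), the conditional expectation of $\sum\lambda(d)^a$ over these words is at most $K^42^{-rj}$ times the sum over all words of $j$ steps. That sum depends only on the type. Concavity and subadditivity of $x^\rho$, with (\ref{gallager}), give the bound $1+K\cdot K^4\le K^6$.

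In general, split $J$ into $\lceil N/K\rceil$ pieces of at most $K$ steps. The cosets are labelled by the syndrome $z^v+z^u\alpha^*\bmod D^N$. On each piece, this is the syndrome of that piece alone, shifted by a function of the earlier pieces.

Fix $\Omega$ and the syndrome on the earlier pieces. As a function of the syndrome on the new piece, $\sum_zP(z|\Omega)^a$ is a nonnegative combination of translates of the one-piece function. The coefficients add up to the corresponding sum for the earlier pieces. By Minkowski's inequality, the $\ell^{1+\rho}$ norm for $J$ is therefore at most the product of the norms for the pieces. These norms are independent, and the claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
The number $\rho_0\le1/2$ is fixed during the proof. For $0\le\phi\le1$, let $W_\phi$ be the channel that, with probability $\phi$, replaces $(\Omega,Z)$ by a fresh copy of $\Omega$ and a uniform bit. It is a degraded version of the given channel, with noise law
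\[
P_\phi(z|\omega)=(1-\phi)P(z|\omega)+\phi/2 .
\]

\emph{Step 1: long error events.}
A codeword of (\ref{code}) splits into two codewords at any run of $K$ zero symbols. So an error event has no such run inside its span. Applying Lemma \ref{packing}(iv) to disjoint intervals of length $L$ shows that an error event of length $\ell$ has weight at least $\beta\ell/4$.

Choose $\phi>0$ so that $W_\phi$ has capacity above $R$. Choose $\rho'\in(0,1]$ so that $W_\phi$ satisfies the hypothesis of Lemma \ref{moment}, and put $a'=1/(1+\rho')$. Let $\lambda$ and $\lambda_\phi$ denote for the moment the one-bit likelihood ratios of the two channels, and put $\zeta_0=\E\lambda^{a'}<1$. Given that the noise of $W_\phi$ is $(\omega,z)$, the expectation of $\lambda^{a'}$ is
\[
\frac{(1-\phi)P(z|\omega)^{1-a'}P(z+1|\omega)^{a'}+\phi\zeta_0/2}{P_\phi(z|\omega)}\le\zeta\lambda_\phi^{a'},\qquad\zeta=1-\frac{\phi(1-\zeta_0)}2<1.
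\]
Indeed, by H\"older's inequality the numerator with $\zeta_0$ replaced by $1$ is at most $P_\phi(z|\omega)^{1-a'}P_\phi(z+1|\omega)^{a'}\le1$.

Now sum over the error events of length $\ell$ that start at $0$. Jensen's inequality, given the noise of $W_\phi$, and Lemma \ref{moment} yield
\[
\Pr(\text{one of them has }\lambda(d)\ge1)\le\E\Big(\sum_d\lambda(d)^{a'}\Big)^{\rho'}\le\zeta^{\rho'\beta\ell/4}K^{6\lceil\ell/K\rceil}.
\]
So there is a constant $\Gamma$, depending on the channel, such that the events longer than $\Gamma K$ contribute at most $2^{-bK}\le2^{-\nu}$ to $\Pev$ for large $K$.

\emph{Step 2: reduction to terminated codes.}
Let $P_\ell$ be the probability that some nonzero $d\in\cC_{[0,\ell)}$ has $\lambda(d)\ge1$. It remains to bound $P_\ell$ for $\ell\le\Gamma K$. Up to a factor $2$, $P_\ell$ is the optimal error probability of a block code, and this can only increase under degradation. Passing to a suitable $W_\phi$, we may therefore assume
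\[
E_0(\rho)=\rho R.
\]
Then (\ref{mgf}) gives $r/c-C_0\rho\le H\le r/c$.

Let $\mathcal B$ be the event that some nonzero $d\in\cC_{[K,\ell)}$ has $\lambda(d)\ge1$. Let $\mathcal E$ be the event that $\mathcal B$ fails and some $d\in\cC_{[0,\ell)}$ with $d_0\ne0$ has $\lambda(d)\ge1$. By time invariance,
\begin{equation}\label{rec}
P_\ell\le\ell\,\big(P_{\ell-K}+\Pr(\mathcal E)\big),
\end{equation}
where $P_\ell=0$ for $\ell\le0$. We shall find $\delta_0>0$, depending only on $b,c$, such that
\begin{equation}\label{goal}
\Pr(\mathcal E)\le\se\big(2^{-\rho\nu}+2^{-\delta_0K}\big)\qquad(\ell\le\Gamma K).
\end{equation}
The recursion (\ref{rec}) has bounded depth and $\nu\le bK$. So (\ref{goal}) proves the theorem once $\rho_0\le\delta_0/b$.

\emph{Step 3: summarizing the future.}
Fix a cut $t$. Put $J=[t,\ell)$, which may be empty, and let $\cU$ be as in Lemma \ref{moment}. The state at time $t$ is a linear map $s:\cU\to\cS$ with kernel $\cC_J$. Extend it linearly to all words on $J$. For a coset $\sigma$ of $\cU$, define
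\[
f_\sigma(s)=\max\{P(z|\Omega_J):z\in\sigma,\ s(z)=s\},
\]
with $\max\emptyset=0$. These functions are independent of the noise on $[0,t)$, and
\begin{equation}\label{norms}
\sum_{\sigma,s}f_\sigma(s)\le1,\qquad\E\sum_\sigma\Big(\sum_sf_\sigma(s)^a\Big)^{1+\rho}\le\se.
\end{equation}
The second bound is Lemma \ref{moment}.

If $\mathcal B$ fails, then $Z_J$ is the unique maximizer in its class $(\sigma,s)$. Given $\Omega_J$, the probability that $Z_J$ lies in a given class and is its unique maximizer is at most $f_\sigma(s)$. Now let $\cD'$ be a subset of $\cV_t$, possibly depending on the noise on $[0,t)$. The probability that $\mathcal E$ occurs through a codeword whose restriction to $[0,t)$ lies in $\cD'$ is at most
\begin{equation}\label{future}
\E\sum_{\sigma,s}f_\sigma(s)\,\mathbf 1\big\{\lambda(d)f_\sigma(s+s(d))\ge f_\sigma(s)\text{ for some }d\in\cD'\big\}.
\end{equation}

\emph{Step 4: atypical beginnings.}
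For $0<x\le1$, call a word $z$ on $[0,L)$ \emph{$x$-likely} if $P(z_{[0,t)}|\Omega)\ge2^{-rt-xK}$ for every cut $t$. By (\ref{mgf}), the bound $cH\le r$ and Chernoff's inequality,
\begin{equation}\label{likely}
\Pr(Z\text{ is not $x$-likely})\le K2^{-x^2K/(8cC_0)}.
\end{equation}

Let $Z'$ be a conditionally independent copy of $Z$ given $\Omega$. The bits of $Z+Z'$ are i.i.d.\ with mean $\mu=\E[2P(0|\Omega)P(1|\Omega)]$. The inequality $h(x)\ge4x(1-x)$ gives $\mu\le r/(2c)$. Also, $h(x)$ is a concave increasing function of $2x(1-x)$, as its power series in $(1-2x)^2$ shows. Since $H\ge r/c-C_0\rho$, Jensen's inequality gives $\mu\ge\mu_--\theta/2$ if $\rho_0$ is small. So each block of $Z+Z'$ has bad weight with probability at most $2^{-c_1n}$, where $c_1>0$ depends only on $b,c$.

Let $\mathcal A$ be the event that $Z'$ is not $\delta/2$-likely, or that $Z+Z'$ has more than $\varepsilon\gamma K/(2m)$ bad blocks in $[0,L)$. The blocks are independent. So there is $\varepsilon'\in(0,\delta/2]$, depending only on $b,c$, with $\Pr(\mathcal A)\le2^{-2\varepsilon'K}$ for large $K$.

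We discard the event that $Z$ is not $\varepsilon'$-likely, using (\ref{likely}). Next we bound the contribution of the competitors $d$ for which $Z'=Z+d$ satisfies $\mathcal A$. Apply (\ref{future}) with $t=L$ and take a union bound over $d$. For each $d$, the sum over $\sigma,s$ is at most $\lambda(d)$ by (\ref{norms}). When $Z$ is $\varepsilon'$-likely, $\lambda(d)\le2^{rL+\varepsilon'K}P(Z+d|\Omega)$. The contribution is therefore at most
\[
2^{rL+\varepsilon'K}\sum_{d\in\cV_L,\ d_0\ne0}\Pr(Z+Z'=d,\ \mathcal A).
\]
Each summand depends only on the profile of $d$. By Lemma \ref{packing}(i), the expression is at most $\se2^{\varepsilon'K}\Pr(\mathcal A)\le\se2^{-\varepsilon'K}$.

\emph{Step 5: typical beginnings.}
For each remaining competitor, $Z$ and $Z+d$ are $\delta/2$-likely, and $d$ has at most $\varepsilon\gamma K/(2m)$ bad blocks in $[0,L)$. Let $\iota(j)$ be the number of bad blocks among its first $j$. Choose $j\in[0,L/m]$ minimizing $\iota(j)-\varepsilon j$. Minimality shows that the profile of $d$ on $[0,jm)$ is regular. Comparison with $j=L/m$ shows that $jm$ is a cut.

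At the cost of a factor $\se$, we may thus fix a cut $t$ and a regular profile $\vw$. Let $\cD$ be as in Lemma \ref{expansion}. In (\ref{future}), take $\cD'$ to be the set of $d\in\cD$ for which $Z$ and $Z+d$ both have conditional probability at least $2^{-rt-\delta K/2}$ on $[0,t)$.

The terms with $f_\sigma(s)<2^{-c\ell-K}$ add up to at most $2^{-K}$. The other values of $f_\sigma$, and the relevant values of $\lambda$, fall into $O(K)$ dyadic ranges. Fix such ranges $[x,2x)$ and $[y,2y)$. Fix also $\Omega_J$ and $\sigma$, write $f=f_\sigma$, and put
\[
T=\{s:x\le f(s)<2x\},\qquad T'=\{s:f(s)\ge x/(2y)\}.
\]
If $s\in T$ and $\lambda(d)\in[y,2y)$ satisfy the inequality in (\ref{future}), then $s+s(d)\in T'$.

Let $\mathcal G$ be the set of all words $d$ on $[0,t)$ that satisfy the two probability conditions above and $y\le\lambda(d)<2y$. Condition on the joint type of $(\Omega,Z)$ on $[0,t)$, which determines $|\mathcal G|$. By exchangeability, a fixed $d\in\cD$ lies in $\mathcal G$ with probability at most
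\[
|\mathcal G|\Big/\binom{ct}{|d|}\le|\mathcal G|/N(\vw).
\]
Consider the number of $s\in T$ such that $s+s(d)\in T'$ for some $d\in\cD\cap\mathcal G$. It is at most $|T|$. By Lemma \ref{expansion} and the inequality $\min(1,u)\le u^\rho$, its conditional expectation is at most
\begin{equation}\label{two}
\se\,|T|\big(2^{-rt-\nu}|\mathcal G||T'|\big)^\rho+2^{-rt-\delta K}|\mathcal G|\sqrt{|T||T'|}.
\end{equation}
Each such $s$ has weight less than $2x$ in (\ref{future}).

For the first term of (\ref{two}) we use
\[
|\mathcal G|\le y^{-a}\sum_d\lambda(d)^a,\qquad|T'|\le(2y/x)^a\sum_sf(s)^a,\qquad x^a|T|\le\sum_sf(s)^a,
\]
where $d$ runs over all words on $[0,t)$. Since $1-a\rho=a$, this term contributes at most
\[
\se\,2^{-\rho\nu}\Big(\sum_sf(s)^a\Big)^{1+\rho}\Big(2^{-rt}\sum_d\lambda(d)^a\Big)^\rho.
\]
By (\ref{gallager}), the last factor has expectation $1$.

For the second term, $x\sqrt{|T||T'|}\le\sqrt{2y}\sum_sf(s)$. The two probability conditions give
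\[
\sqrt y\,|\mathcal G|\le\sum_{d\in\mathcal G}\frac{P(Z+d|\Omega)}{\sqrt{P(Z|\Omega)P(Z+d|\Omega)}}\le2^{rt+\delta K/2}.
\]
So this term contributes at most $4\cdot2^{-\delta K/2}\sum_sf(s)$.

Summing over $\sigma$ and using (\ref{norms}) bounds (\ref{future}) by $\se(2^{-\rho\nu}+2^{-\delta K/2})+2^{-K}$. Together with Step 4, this proves (\ref{goal}) with $\delta_0=\min\{1,\varepsilon',\varepsilon'^2/(8cC_0)\}$.
\end{IEEEproof}

\section{Exactness of the exponent}\label{converse}

The matching converse is Viterbi's \cite{Viterbi}, and it applies to time-varying codes as well. We repeat the short argument in our normalization. It uses the sphere packing bound \cite{SGB}: on a symmetric channel, block codes of length $N$ whose rates exceed $R'$ by a fixed amount have error probability at least $2^{-N(E_{\rm sp}(R')+o(1))}$. Here $E_{\rm sp}(R')=\sup_{u>0}\{E_0(u)-uR'\}$.

\begin{Cor}
Let a symmetric channel have $C>R$ and $E_0(\rho)=\rho R$, where $0<\rho\le\rho_0$. The codes of Theorem \ref{main} satisfy
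\[
\lim\ -\frac1\nu\log\Pev=\rho .
\]
For every sequence of time-invariant codes of rate $b/c$ with $\nu\to\infty$, the upper limit of the same quantity is at most $\rho$.
\end{Cor}

\begin{IEEEproof}
Only the last statement needs proof. Concavity and $C>R$ give $R':=E_0'(\rho)<R$, and $E_{\rm sp}(R')=\rho(R-R')$. For $x>0$, take $t=\lceil(1+x)\nu/(b-cR')\rceil$. By (\ref{dim}), the rate of $\cC_{[0,t)}$ exceeds $R'$ by a fixed amount. Its error probability is therefore at least
\[
2^{-ct\rho(R-R')-o(t)}=2^{-(1+x)\rho\nu-o(\nu)}.
\]
It is also at most $t\Pev$, since a codeword with $\lambda\ge1$ contains an error event with $\lambda\ge1$. Let $x\to0$.
\end{IEEEproof}

\section{Discussion}

Near capacity, time variation does not improve the error exponent of convolutional codes on binary-input symmetric channels, whatever the number of bits per step. The encoder and the maximum likelihood rule commute with time shifts, so the receiver needs only the position of the symbols modulo $c$. On the binary symmetric channel the decoder minimizes Hamming distance. There both the code and the decoder are independent of the channel, as in \cite{FK}, and the exponent is now of order $C-R$.

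The result has three limitations.
\begin{enumerate}
\item The constant $\rho_0$ supplied by the proof is very small. For $\rho_0<\rho\le1$ we obtain only the exponent $\rho_0$. Within this method, the whole range would need a much stronger second term in Lemma \ref{expansion}.
\item Linearity and channel symmetry are used throughout. Asymmetric channels are not covered.
\item The codes are found by a random choice of $O(\nu)$ bits. The proof shows that this choice succeeds with probability at least $1/2-o(1)$, but it gives no explicit construction.
\end{enumerate}

\appendices
\section{Proof of property (iv) in Lemma \ref{packing}}

Let $x_0,\dots,x_K$ be independent and uniform in $\F_2^{c'}$, where $c'\le c$. Call $x=(x_0,\dots,x_K)$ \emph{defective} if, for some cut $t$, there is a sequence $\xi\in(\F_2^{c'})^{[0,t)}$ of weight at most $\beta K$ that does not vanish on $[q,t-q)$ and satisfies
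\begin{equation}\label{check}
\sum_{i=0}^Kx_i\cdot\xi_{\tau+i}=0\qquad(0\le\tau<t-K).
\end{equation}
We show that $x$ is defective with probability at most $1/(8c)$ if $\beta$ is small and $K$ is large.

This implies (iv). A word of $\cC_{[0,t)}^\perp$ satisfies one system (\ref{check}) for each of the $b$ rows of $(gI_b,G)$. The restriction of a codeword satisfies one for each of the $r$ components of $gv=uG$. Every coordinate of the word takes part in one of these systems. In each system, $x$ is uniform apart from the two fixed bits $g_0,g_K$, which costs a factor $4$. So (iv) fails with probability at most $4c/(8c)=1/2$.

Write $\xi^{(\tau)}=(\xi_\tau,\dots,\xi_{\tau+K})$ for $0\le\tau<t-K$. We distinguish two cases.

\emph{CASE 1: the first $q+1$ of these vectors, or the last $q+1$, are linearly independent.}
For a fixed $\xi$, (\ref{check}) then has probability at most $2^{-q-1}$. There are at most $2K\cdot2^{2cKh(\beta/(2c))}$ pairs $(t,\xi)$, and $q=(\gamma/8-o(1))K$. For small $\beta$, this case has total probability $o(1)$.

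\emph{CASE 2: both families are linearly dependent.}
Call a two-sided infinite sequence \emph{recurrent of order $e$} if all its components satisfy a common linear recurrence of order $e$ whose first and last coefficients are $1$. Such a sequence is zero if it vanishes at $e$ consecutive times. Hence two recurrent sequences of order at most $e$ that agree at $2e$ consecutive times are equal.

The first dependence shows that $\xi$ agrees on $[q,K]$ with a recurrent sequence of order at most $q$. The second shows the same on $[t-K-1,t-q-1]$. By (\ref{cut}), these intervals share at least $2q$ points. So $\xi$ agrees on all of $[q,t-q)$ with a single recurrent sequence $\bar\xi$, and $\bar\xi\ne0$.

Let $e\le q$ be the least order of $\bar\xi$. Its shifts span a space of dimension $e$, and any $e$ consecutive shifts form a basis. By (\ref{cut}), more than $q$ consecutive vectors $\xi^{(\tau)}$ lie inside $[q,t-q)$. Thus (\ref{check}) makes $x$ orthogonal to the restrictions to $[0,K]$ of all shifts of $\bar\xi$. Since $K\ge e$, these are $e$ independent linear conditions. They depend only on $\bar\xi$ up to shift, and they hold with probability $2^{-e}$.

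The interval $[q,t-q)$ contains at least $K/(4e)$ disjoint intervals of length $2e$. On one of them $\bar\xi$ has weight at most $4\beta e$. This weight is positive, so $e\ge1/(4\beta)$. Given $e$, the values on that interval determine $\bar\xi$ up to shift. Case 2 therefore has probability at most
\[
\sum_{e\ge1/(4\beta)}2^{2ce\,h(2\beta/c)}\,2^{-e},
\]
which tends to $0$ as $\beta\to0$. This completes the proof.

\end{document}
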